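\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dav}{\mathsf d}
\newcommand{\egz}{\mathsf E}

\title{The Zhuang--Gao conjecture for groups that are far from cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhuang and Gao conjectured in 2005 that every sequence of $|G|+\dav(G)$ elements of a finite group $G$ has $|G|$ terms whose product, in some order, is the identity. Here $\dav(G)$ is the small Davenport constant. We prove the conjecture for every group of sufficiently large order $n$ with no element of order greater than $n/(\log n)^{140}$. This includes all but finitely many simple groups, perfect groups and symmetric groups.
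\end{abstract}

\maketitle

\section{Introduction}

Zero-sum theory asks how long a sequence of group elements must be before some of its terms are forced to cancel. Its starting point is the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}: among any $2n-1$ elements of a cyclic group of order $n$, some $n$ sum to zero. For most other groups of order $n$ far fewer elements are needed. This paper is about the exact number when the group is not assumed to be abelian.

We begin with the definitions. Let $G$ be a finite group, written multiplicatively. A \emph{sequence} over $G$ is a finite multiset of elements of $G$. It is \emph{product-one} if its terms can be ordered so that their product is $1$, and \emph{product-one free} if it has no non-empty product-one subsequence. The \emph{small Davenport constant} $\dav(G)$ is the largest length of a product-one free sequence. The \emph{Gao constant} $\egz(G)$ is the least $\ell$ such that every sequence of length $\ell$ over $G$ has a product-one subsequence of length exactly $|G|$.

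Adding $|G|-1$ copies of the identity to a longest product-one free sequence shows that $\egz(G)\ge |G|+\dav(G)$. Gao~\cite{Gao} proved that this is sharp in the abelian case.

\begin{theorem}[Gao]
Every finite abelian group $G$ satisfies $\egz(G)=|G|+\dav(G)$.
\end{theorem}

Zhuang and Gao~\cite{ZG} proposed that commutativity is not needed.

\begin{conjecture}[Zhuang and Gao]\label{conj}
Every finite group $G$ satisfies $\egz(G)=|G|+\dav(G)$.
\end{conjecture}

They verified this for dihedral groups of order $2p$ with $p$ a large prime. It was then proved for all dihedral groups~\cite{Bass,GL}, for dicyclic groups and non-abelian groups of order $pq$~\cite{Bass}, and for several further families of metacyclic groups~\cite{ABR,Han,HZ,QL}. As far as we know, all earlier results concern explicit families of this kind, where both constants can be computed. The general bounds are of a different strength. Olson~\cite{Ols76} showed that $\egz(G)\le 2|G|-1$ for every $G$. Gao and Li~\cite{GaoLi} improved this for non-cyclic solvable groups, and conjectured that $\egz(G)\le 3|G|/2$ for all non-cyclic groups; see~\cite{GLQ} for groups of odd order.

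Our main result proves Conjecture~\ref{conj} for every large group that has no cyclic subgroup of polylogarithmic index. The proof does not require knowing the value of $\dav(G)$.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that the following holds. If $G$ is a group of order $n\ge n_0$ in which every element has order at most $n/(\log n)^{140}$, then $\egz(G)=n+\dav(G)$.
\end{theorem}

This falls short of the full conjecture, since it leaves out finitely many small groups and the groups with a very large cyclic subgroup. It does settle the conjecture, up to finitely many exceptions, in several broad classes.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for all but finitely many groups in each of the following classes:
\begin{enumerate}
\item[(a)] groups with no non-trivial cyclic normal subgroup, such as the symmetric groups $S_k$, $k\ge4$;
\item[(b)] perfect groups, and in particular non-abelian simple groups;
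\item[(c)] groups of the form $H\times H$;
\item[(d)] groups $G$ whose order has no prime factor below $(\log|G|)^{140}$, and so, for each fixed $k$, groups of order $p^k$ with $p$ prime.
\end{enumerate}
\end{corollary}

To deduce this, let $\omega$ be the largest order of an element of $G$, and let $n=|G|$. Lucchini~\cite{Luc} proved that if $C$ is a proper cyclic subgroup of $G$, and $Z$ is the largest normal subgroup of $G$ inside $C$, then $[C:Z]<[G:C]$. Take $|C|=\omega$. In case (a) we get $\omega<\sqrt n$. In case (b), $Z$ is central because its automorphism group is abelian. The transfer $x\mapsto x^{[G:Z]}$ is then a homomorphism to $Z$, and so it is trivial. Hence $\omega\le[G:Z]<(n/\omega)^2$, that is, $\omega<n^{2/3}$. In case (c) we have $\omega\le|H|=\sqrt n$. In case (d), either $G$ is cyclic and the Erd\H{o}s--Ginzburg--Ziv theorem applies, or $\omega\le n/(\log n)^{140}$.

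Our approach comes from the work of Das, Dragani\'c and Steiner~\cite{DDS} on divisible subdivisions in clique minors. They chain local switches into a \emph{connector} that realises every value in a coset of a subgroup. When this is impossible, they give up a small part of the graph and descend to a proper subgroup. We use the same scheme, with a switch now being the choice between the two orders of a pair of subsequences.

Gao's argument multiplies every term by $g^{-1}$, where $g$ is a most frequent term, and finds $n$ of the new terms with product one. In an abelian group the $n$ factors $g^{-1}$ cancel. In general they are scattered through the product, and we use connectors to remove them. The main difficulty is that we need an exact bound, so the terms lost in the descent cannot be discarded. We deal with them by a packing lemma that has no loss (Lemma~\ref{lem:packing}).

\medskip

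\paragraph*{\textbf{Notation and Organisation.}}
Logarithms are to base $2$. From now on $G$ is a group of sufficiently large order $n$, and $\omega$ is the largest order of an element of $G$. We put
$$L=\lceil\log n\rceil,\qquad d=\dav(G),\qquad r_0=100\,n^{3/4}\omega^{1/4}.$$
The commutator subgroup of a group $K$ is denoted by $K'$.

Let $T$ be a sequence. We write $|T|$ for its length, $T_K$ for the subsequence of its terms in a subgroup $K$, and $Tg^{-1}$ for the sequence obtained by replacing each term $t$ by $tg^{-1}$. A subgroup \emph{misses} the terms that it does not contain. Copies of the same element count as different terms, so disjoint subsequences may share values. The \emph{products} of $T$ are the elements obtained by multiplying all of its terms in some order, and $\pi(T)$ is the set of these. The empty sequence has product $1$. We often use two simple facts. If $T$ is a sequence over $K$, then $\pi(T)$ lies in one coset of $K'$. Also, a maximal product-one subsequence of any sequence omits at most $d$ terms, since the omitted terms are product-one free.

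Section~\ref{sec:prelim} constructs connectors and shows how they remove the factors $g^{-1}$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

The goal of this section is Proposition~\ref{prop:main}, which gives a condition under which $V$ is product-one whenever $Vg^{-1}$ is. No assumption on $\omega$ is made in this section.

\subsection{Robust sequences and connectors}

We work with three properties of sequences. We will see that enough of the first gives the second, and enough of the second gives the third.

\begin{definition}
Let $T$ be a sequence over a subgroup $K\le G$, and let $r\ge0$ be real.
\begin{itemize}
\item $T$ is \emph{$r$-robust} in $K$ if every proper subgroup of $K$ misses more than $r$ of its terms.
\item $T$ \emph{spans} $K$ if every element of $K$ is a product of some subsequence of $T$.
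\item $T$ is a \emph{$K'$-connector} if $\pi(T)$ is an entire coset of $K'$.
\end{itemize}
\end{definition}

The descent step takes the following form.

\begin{lemma}\label{lem:descent}
Let $T$ be a sequence over $G$, let $F\le G$ and let $r\ge0$. There is a subgroup $K$ with $F\le K\le G$ that misses at most $rL$ terms of $T$, such that every subgroup $J$ with $F\le J<K$ misses more than $r$ terms of $T_K$. In particular, if $F$ is trivial, then $T_K$ is $r$-robust in $K$.
\end{lemma}

\begin{proof}
Start with $K=G$. While some $J$ with $F\le J<K$ misses at most $r$ terms of $T_K$, replace $K$ by $J$. Each step at least halves $|K|$, so there are at most $L$ steps.
\end{proof}

For a fixed set $A\subseteq G$, write $\lambda(x)=|Ax\setminus A|$. Then $\lambda(x^{-1})=\lambda(x)$ and $\lambda(xy)\le\lambda(x)+\lambda(y)$. Moreover $\sum_{y\in G}|Ay\cap A|=|A|^2$. Hence, for non-empty $A$,
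\begin{equation}\label{eq:avg}
\text{every set of at least $2|A|$ elements contains some $y$ with $\lambda(y)\ge|A|/2$.}
\end{equation}
The next lemma is a variant of one due to Olson~\cite{Ols75}.

\begin{lemma}\label{lem:growth}
Let $X$ be a generating set of $K\le G$, and let $A\subseteq K$ satisfy $0<|A|\le|K|/2$. Then $\lambda(x)\ge\min\{|A|,|X|\}/18$ for some $x\in X$.
\end{lemma}

\begin{proof}
Let $B=X\cup X^{-1}\cup\{1\}$ and $k=\lceil2|A|/|X|\rceil$. We claim that $|B^{3k}|\ge2|A|$. This is clear if $B^{3k}=K$. Otherwise the undirected Cayley graph of $K$ with respect to $X$ has a geodesic of length $3k$ starting at $1$. The balls of radius one about its vertices at distance $0,3,\dots,3k-3$ from $1$ are disjoint subsets of $B^{3k}$, so $|B^{3k}|\ge k|X|\ge2|A|$.

By~\eqref{eq:avg} and subadditivity, some $x\in X$ has $\lambda(x)\ge|A|/(6k)$. It remains to note that $k\le3\max\{1,|A|/|X|\}$.
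\end{proof}

Applying this repeatedly gives spanning subsequences.

\begin{lemma}\label{lem:span}
Let $T$ be a sequence over $K\le G$, some of whose subsequences are designated as \emph{cheap}. Let $k$ be a positive integer, let $q\ge1$, and put $s=40(L+|K|/q)$. Suppose that whenever fewer than $ks$ disjoint cheap subsequences are deleted from $T$, the products of the cheap subsequences that remain form a generating set of $K$ of size at least $q$. Then $T$ has $k$ disjoint subsequences that span $K$, each of which is a union of at most $s$ cheap subsequences.
\end{lemma}

\begin{proof}
Start with $A=\{1\}$. While $|A|\le|K|/2$, Lemma~\ref{lem:growth} gives a remaining cheap subsequence with a product $x$ such that $\lambda(x)\ge\min\{|A|,q\}/18$. Delete this subsequence and replace $A$ by $A\cup Ax$. Since $(19/18)^{13}>2$, there are at most $13L$ steps with $|A|\le q$. There are at most $18|K|/q$ other steps, and so at most $s/2$ in total.

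Running the process twice gives sets $A_1,A_2\subseteq K$ of size greater than $|K|/2$, so $A_1A_2=K$. The deleted terms therefore span $K$. We do this $k$ times.
\end{proof}

For sequences with few distinct values we use a bound on the diameter instead. Its proof is the factor-counting argument of Morse and Hedlund~\cite{MH}, familiar from the study of groups of linear growth.

\begin{lemma}\label{lem:diam}
If $X$ generates $K\le G$, then every element of $K$ is a product of at most $7\sqrt{n\omega}$ elements of $X$, with repetitions allowed.
\end{lemma}

\begin{proof}
Order the words over $X$ first by length and then lexicographically. Call a word minimal if it is the first word representing its value. Every factor (block of consecutive letters) of a minimal word is minimal, so distinct factors have distinct values.

Let $w$ be a minimal word of length $D$, and put $k=\lfloor D/4\rfloor$. It suffices to show that $k\le\sqrt{n\omega}$, and we may assume that $k>\sqrt n$. For some $\ell\in\{k+1,\dots,2k\}$, the word $w$ has at most $n/k$ distinct factors of length $\ell$. Thus the same factor of length $\ell$ starts at two of the first $\lfloor n/k\rfloor+1$ positions, say at distance $p\le n/k$ from each other. It follows that $w$ has a factor $u^{\lfloor\ell/p\rfloor+1}$, where $u$ is a word of length $p$. The powers of $u$ up to this one have distinct values. Hence $\omega>\ell/p>k^2/n$, as required.
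\end{proof}

\begin{lemma}\label{lem:robust}
Every sequence that is $r_0$-robust in a subgroup $K\le G$ has a subsequence of length at most $r_0$ that spans $K$. Consequently, $d\le2r_0L$.
\end{lemma}

\begin{proof}
Put $q=100n/r_0\ge1$. Suppose first that at least $q$ distinct values remain after the deletion of any $r_0/2$ or fewer terms. Since $40(L+n/q)\le r_0/2$, we can apply Lemma~\ref{lem:span} with $k=1$, taking the single terms as the cheap subsequences.

Otherwise, delete at most $r_0/2$ terms so that fewer than $q$ values remain. Then delete every value that has fewer than $7\sqrt{n\omega}$ remaining copies. The second step removes at most $7q\sqrt{n\omega}=0.07r_0$ terms, so the surviving values generate $K$. By Lemma~\ref{lem:diam}, taking $\lfloor7\sqrt{n\omega}\rfloor$ copies of each gives a subsequence that spans $K$. Its length is at most $0.07r_0$.

For the last assertion, let $T$ be product-one free. Apply Lemma~\ref{lem:descent} with $F$ trivial and $r=r_0+1$ to obtain $K$. If $T_K$ had a term $a$, then its other terms would span $K$. Some of them would have product $a^{-1}$, which is impossible. So $T_K$ is empty and $|T|\le(r_0+1)L$.
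\end{proof}

We can now build connectors. A related use of reorderings to enlarge the set $\pi(T)$ appears in the work of Geroldinger and Grynkiewicz~\cite{GG} on the large Davenport constant.

\begin{lemma}\label{lem:connector}
If a sequence $T$ over $K\le G$ has $8L^2$ disjoint subsequences that span $K$, then $T$ is a $K'$-connector.
\end{lemma}

\begin{proof}
Every $z\in K'$ is a product of $L$ commutators, by an argument of Gallagher~\cite{Gal}. Indeed, by the Frobenius formula, the number of $2L$-tuples over $K$ with $[x_1,y_1]\cdots[x_L,y_L]=z$ is $|K|^{2L-1}\sum_\chi\chi(z)/\chi(1)^{2L-1}$, where $\chi$ runs over the irreducible characters of $K$. The linear characters contribute $[K:K']\ge1$ to the sum. The others contribute at most $4^{-L}\sum_\chi\chi(1)^2<1$ in absolute value.

Start with $A=\{1\}$. Suppose that $A$ lies in a coset of $K'$ and $|A|\le|K'|/2$. By~\eqref{eq:avg} and subadditivity, some commutator $c=xyx^{-1}y^{-1}$ with $x,y\in K$ has $\lambda(c)\ge|A|/(2L)$. From two unused spanning subsequences, take subsequences with products $x$ and $y$. We may append these in either order, and so we replace $A$ by
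$$A\{xy,yx\}=(Ac\cup A)yx.$$
This set again lies in a coset of $K'$, and it has size at least $(1+\frac1{2L})|A|$. After at most $2L^2$ steps we have $|A|>|K'|/2$, and every element of $A$ is a product of the terms taken.

Running the process twice uses at most $8L^2$ spanning subsequences. It gives two sets, each filling more than half of a coset of $K'$, and their product is an entire coset. Appending the other terms of $T$ in any fixed order completes the proof.
\end{proof}

\subsection{Translated sequences and terms outside a subgroup}

We first check that the selection step in Gao's proof~\cite{Gao} works in any group. It rests on the following theorem of Kemperman~\cite{Kem}: if $A$ and $B$ are finite subsets of a group, $1\in A\cap B$, and $ab=1$ with $a\in A$, $b\in B$ holds only for $a=b=1$, then $|AB|\ge|A|+|B|-1$.

\begin{lemma}\label{lem:select}
Let $S$ be a sequence of length $n+d$ over $G$, and let $K\le G$ satisfy $|S_K|\ge|K|+d$. If $g$ is a most frequent element of $S_K$, then $S$ has a subsequence $V$ of length $n$ such that $Vg^{-1}$ is product-one.
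\end{lemma}

\begin{proof}
Let $h$ be the multiplicity of $g$, and let $T=Sg^{-1}$. Then $|T_K|=|S_K|$, the identity occurs $h$ times in $T_K$, and no element occurs more often in $T_K$.

Any $|K|$ non-identity terms of $T_K$ contain a non-empty product-one subsequence of length at most $h$. To see this, distribute them among $h$ sets with no value repeated inside a set, and add $1$ to each set to get $A_1,\dots,A_h$. If there were no such subsequence, Kemperman's theorem would give $|A_1\cdots A_h|\ge1+\sum_i(|A_i|-1)=|K|+1$, which is absurd.

Remove such subsequences, which we call pieces, until fewer than $|K|$ non-identity terms of $T_K$ remain. The pieces and the $h$ identity terms have total length greater than $d$. Add to them a maximal product-one subsequence of the rest of $T$. The result omits $j\le d$ terms of $T$. Since each piece has length at most $h$, we can discard some pieces and identity terms of total length exactly $d-j$. This leaves a product-one subsequence of $T$ of length $n$.
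\end{proof}

The next lemma lets us pass from spanning a subgroup $K$ to spanning a larger subgroup $H$. It is important that it loses no constant factor. The proof uncrosses tight constraints, in the manner of Lov\'asz's proof~\cite{Lov} of Edmonds' theorem on disjoint branchings.

\begin{lemma}\label{lem:packing}
Let $K\le H\le G$, let $T$ be a sequence over $H$, and let $k$ be a positive integer. Suppose that every subgroup $J$ with $K\le J\le H$ misses at least $(k+1)([H:J]-1)$ terms of $T$. Then $T$ has $k$ disjoint subsequences, each consisting of fewer than $[H:K]$ terms $a_1,\dots,a_s\notin K$ such that
\begin{equation}\label{eq:system}
K\{1,a_1\}K\{1,a_2\}K\cdots K\{1,a_s\}K=H.
\end{equation}
\end{lemma}

\begin{proof}
All subgroups in this proof lie between $K$ and $H$. We find one such subsequence so that every $J$ still misses at least $k([H:J]-1)$ of the unused terms. The lemma then follows by induction on $k$.

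We choose the terms one at a time. Let $R$ be the left side of~\eqref{eq:system} for the terms chosen so far, so that $R=K$ at the start. Let $f(J)$ be the number of unused terms missed by $J$, and let $u(J)$ be the number of cosets $xJ\subseteq H$ disjoint from $R$. We maintain the inequalities
\begin{equation}\label{eq:inv}
f(J)\ge D(J):=k([H:J]-1)+u(J),
\end{equation}
which hold at the start by assumption. Call $J$ \emph{tight} if equality holds. Note that $H$ is tight.

The tight subgroups form a chain. Indeed, suppose that $J_1$ and $J_2$ are tight and incomparable. Then $J=J_1\cap J_2$ has index at least two in each of them, so $[H:J]\ge[H:J_1]+[H:J_2]$ and $u(J)\ge u(J_1)+u(J_2)$. Therefore
$$D(J)\ge D(J_1)+D(J_2)+k>f(J_1)+f(J_2)\ge f(J),$$
contradicting~\eqref{eq:inv}.

Suppose that $R\ne H$. Then $F=\{x\in H:Rx=R\}$ is a proper subgroup of $H$ containing $K$. Let $J^*$ be the smallest tight subgroup not contained in $F$. We have
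$$f(J^*\cap F)\ge D(J^*\cap F)>D(J^*)=f(J^*),$$
so there is an unused term $a\in J^*\setminus F$. We choose it, and replace $R$ by $R\{1,a\}K$.

No $D(J)$ increases, so~\eqref{eq:inv} could only fail for a subgroup $J$ that was tight and misses $a$. Such a $J$ is a proper subgroup of $J^*$, and hence $J\le F$. Thus the old set $R$ was a union of cosets $xJ$. Since $Ra\not\subseteq R$, the new set meets a further coset. So $u(J)$ decreases and~\eqref{eq:inv} is preserved.

Each step adds at least one coset $xK$ to $R$. We therefore reach $R=H$ in fewer than $[H:K]$ steps, and~\eqref{eq:inv} is then the required bound on the unused terms.
\end{proof}

Together, Lemmas~\ref{lem:connector} and~\ref{lem:packing} give our main tool. It places no restriction on the terms outside $K$.

\begin{proposition}\label{prop:main}
Let $g\in K\le G$, and let $V$ be a sequence of length $n$ over $G$ such that $Vg^{-1}$ is product-one. If $V_K$ has $10L^2[G:K]$ disjoint subsequences that span $K$, then $V$ is product-one.
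\end{proposition}

\begin{proof}
Put $c=10L^2$. Let $H$ be minimal among the subgroups that contain $K$ and miss at most $c([G:H]-1)$ terms of $V$; note that $G$ is such a subgroup. Let $e$ be the number of terms missed by $H$. By minimality, if $K\le J<H$, then the number of terms of $V_H$ missed by $J$ is greater than
$$c([G:J]-1)-c([G:H]-1)=c[G:H]\,([H:J]-1).$$
So Lemma~\ref{lem:packing} applies to $V_H$ with $k=c[G:H]-1$. Each of the $k$ resulting expressions~\eqref{eq:system} has at most $[H:K]$ factors $K$. Since $k[H:K]\le c[G:K]$, we can give each of these factors its own spanning subsequence of $V_K$. Hence $V_H$ has $k$ disjoint subsequences that span $H$. Note that $k\ge e+c-1\ge e+8L^2$.

Order $V$ as $v_1,\dots,v_n$ so that $v_1g^{-1}\cdots v_ng^{-1}=1$. Multiplying together consecutive factors that lie in $H$, we obtain
\begin{equation}\label{eq:rel}
x_0t_1x_1\cdots t_ex_e=1,
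\end{equation}
where $t_1,\dots,t_e$ are the terms of $V$ outside $H$ and $x_0,\dots,x_e\in H$. The $x_i$ are made up of the terms of $V_H$ and $n$ factors $g^{-1}$. As $g^n=1$, it follows that $\pi(V_H)\subseteq x_0x_1\cdots x_eH'$.

Using $e$ of the spanning subsequences, choose disjoint subsequences $W_1,\dots,W_e$ of $V_H$ with $x_i\in\pi(W_i)$. Let $W_0$ consist of all other terms of $V_H$. Then $\pi(W_0)\subseteq x_0H'$. By Lemma~\ref{lem:connector}, $W_0$ is an $H'$-connector, so $x_0\in\pi(W_0)$. Substituting a suitable ordering of $W_i$ for each $x_i$ in~\eqref{eq:rel} shows that $V$ is product-one.
\end{proof}

\section{The proof}\label{sec:proof}

We recall the statement to be proved.

\begin{restated}
There is an $n_0$ such that the following holds. If $G$ is a group of order $n\ge n_0$ in which every element has order at most $n/(\log n)^{140}$, then $\egz(G)=n+\dav(G)$.
\end{restated}

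\begin{proof}
The lower bound was given in the introduction. For the upper bound, let $S$ be a sequence of length $n+d$ over $G$. The assumption on $\omega$ and Lemma~\ref{lem:robust} give
$$r_0\le n/L^{34}\qquad\text{and}\qquad d\le2n/L^{33}.$$
If no element is very frequent, then $S$ has many distinct values, and Proposition~\ref{prop:main} applies directly. If some $g$ is very frequent, then either a large double coset of $\gen g$ takes the place of the distinct values, or $\gen g$ is nearly normal. In the last case we replace the factors $g^{-1}$ by copies of $g$ from $S$.

\medskip

\noindent\textbf{Case 1: no element occurs more than $n/L^5$ times in $S$.}

Apply Lemma~\ref{lem:descent} with $F$ trivial and $r=n/(10L)$. We obtain a subgroup $K$ that misses at most $n/10$ terms of $S$, such that $S_K$ is $r$-robust in $K$. Either $K=G$ or $|K|\le n/2$, and in both cases $|S_K|\ge|K|+d$. Lemma~\ref{lem:select} gives $g\in K$ and a subsequence $V$ of length $n$ such that $Vg^{-1}$ is product-one.

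Suppose that we delete at most $r/2$ terms from $V_K$. In total, at most $d+r/2\le r$ terms of $S_K$ are then gone. The remaining terms generate $K$, and there are at least $n/2$ of them, so they take at least $q=L^5/2$ distinct values. In particular $|K|\ge q$. With $k=10L^2[G:K]$ and $s=40(L+|K|/q)$, this gives
\begin{equation}\label{eq:ks}
ks\le400L^2(L+1)\,n/q,
\end{equation}
which is at most $r/2$. By Lemma~\ref{lem:span}, with the single terms as the cheap subsequences, $V_K$ has $k$ disjoint subsequences that span $K$. By Proposition~\ref{prop:main}, $V$ is product-one.

\medskip

\noindent\textbf{Case 2: some element $g$ occurs more than $n/L^5$ times in $S$.}

Let $\nu\le\omega$ be the order of $g$. Apply Lemma~\ref{lem:descent} with $F$ trivial and $r=n/L^{31}$. We obtain a subgroup $K$ that misses at most $n/L^{30}$ terms of $S$, such that $S_K$ is $r$-robust in $K$. In particular $g\in K$.

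Let $V_0$ be a maximal subsequence of $S_K$ such that $V_0g^{-1}$ is product-one. It contains every copy of $g$ and omits at most $d$ terms of $S_K$. Among the terms of $S$ not in $V_0$, let $U$ be a maximal subsequence such that $Ug^{-1}$ is product-one. Then
$$|U|\le n/L^{30}+d\le2n/L^{30}\qquad\text{and}\qquad n\le|V_0|+|U|\le n+d.$$
Delete at most $d$ copies of $g$ from $V_0$ so that the union $V$ of $V_0$ and $U$ has length exactly $n$. Both $V_0g^{-1}$ and $Vg^{-1}$ are product-one, and $V_0$ still contains at least $n/(2L^5)$ copies of $g$.

Now apply Lemma~\ref{lem:descent} to $V$, with $F=\gen g$ and with $\rho=n/(\nu L^7)$ in place of $r$. We obtain a subgroup $H\ge\gen g$ that misses at most $n/(\nu L^6)$ terms of $V$, such that every proper subgroup of $H$ containing $g$ misses more than $\rho$ terms of $V_H$. Let $m$ be the divisor of $\nu$ for which $\gen{g^m}$ is the largest subgroup of $\gen g$ that is normal in $H$.

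\medskip

\noindent\textbf{Case 2a: $m>L^{24}$.}

For $x\in H$, let $m(x)$ be the index of $\gen g\cap x\gen gx^{-1}$ in $\gen g$. Then $|\gen gx\gen g|=\nu\,m(x)$. A cyclic group has at most one subgroup of each order, so $x$ normalises this intersection and all of its subgroups. It follows that, for a divisor $i$ of $\nu$, the element $x$ normalises $\gen{g^i}$ if and only if $m(x)$ divides $i$. In particular $m(x)$ divides $m$.

For each prime $p$ dividing $m$, let $H_p$ be the normaliser of $\gen{g^{m/p}}$ in $H$. This is a proper subgroup of $H$ containing $g$. If $x\notin H_p$, then $m(x)$ is divisible by the full power of $p$ in $m$.

Call a subsequence of $V_H$ cheap if it consists of at most $2\nu$ copies of $g$ and at most $L$ other terms. Put $q=\nu L^{12}$. We claim that if at most $n/(\nu L^8)$ cheap subsequences are deleted, then the products of the remaining cheap subsequences form a generating set of $H$ of size at least $q$.

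The deletion removes at most $2n/L^8$ copies of $g$, so at least $2\nu$ copies remain. It removes at most $\rho$ other terms, so the remaining terms generate $H$. Choose remaining terms $a_1,\dots,a_j\ne g$, with $j\le L$, that generate $H$ together with $g$. Consider the random subproduct
$$w=a_1^{\varepsilon_1}\cdots a_j^{\varepsilon_j},$$
where the $\varepsilon_i\in\{0,1\}$ are uniform and independent. By a standard argument (see~\cite{BLS}), $w\notin H_p$ with probability at least $1/2$. Indeed, let $i$ be the last index with $a_i\notin H_p$. Once the other exponents are fixed, at most one value of $\varepsilon_i$ puts $w$ in $H_p$. Summing over the primes $p$, we see that the expectation of $\log m(w)$ is at least $\frac12\log m$. So some choice of $w$ has $m(w)>L^{12}$. The double coset $\gen gw\gen g$ then has at least $q$ elements, each of which is a product of a remaining cheap subsequence. This proves the claim.

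In particular $|H|\ge q$. So $k=10L^2[G:H]$ and $s=40(L+|H|/q)$ satisfy~\eqref{eq:ks}, whose right side is now at most $n/(\nu L^8)$. By Lemma~\ref{lem:span}, $V_H$ has $k$ disjoint subsequences that span $H$. Proposition~\ref{prop:main}, applied with $H$ in place of $K$, shows that $V$ is product-one.

\medskip

\noindent\textbf{Case 2b: $m\le L^{24}$.}

We split $V$ into two product-one sequences, the first of which consists of $U$ and some copies of $g$. Order $U$ as $t_1,\dots,t_u$ so that $t_1g^{-1}\cdots t_ug^{-1}=1$. Cut this word just before each term that lies outside $H$. This gives at most $1+n/(\nu L^6)$ segments of the form
$$t_ig^{-1}t_{i+1}g^{-1}\cdots t_jg^{-1},\qquad t_{i+1},\dots,t_j\in H.$$

Fix one segment, and put $z=g^m$ and $N=\nu/m$. Since $\gen z$ is normal in $H$, we can move powers of $z$ to the right end of the segment. So there are integers $\alpha_i,\dots,\alpha_j$ such that, for all integers $c_i,\dots,c_j$,
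\begin{equation}\label{eq:seg}
\prod_{l=i}^{j}t_l\,g^{m-1+mc_l}=\Big(\prod_{l=i}^{j}t_l\,g^{m-1}\Big)\,z^{\sum_l\alpha_lc_l},
\end{equation}
with the factors in increasing order of $l$. The original segment corresponds to $c_i=\dots=c_j=-1$. Choose non-negative integers $c_l$ with the smallest possible sum such that
$$\sum_lc_l\,(\alpha_l,1)=-\sum_l(\alpha_l,1)\qquad\text{in }\mathbb Z_N^2.$$
Such integers exist, as we could take every $c_l$ equal to $N-1$. Olson~\cite{Ols69} proved that any $2N-1$ elements of $\mathbb Z_N^2$ have a non-empty subsequence with sum zero. By minimality, therefore, $\sum_lc_l<2N$.

By~\eqref{eq:seg}, replacing the exponents $-1$ by $b_l=m-1+mc_l\ge0$ does not change the value of the segment. The sum of the $b_l$ is at most $m(j-i+1)+2\nu$, and it is congruent to $-(j-i+1)$ modulo $\nu$.

We do this in every segment. It follows that $U$ together with $B$ copies of $g$ is product-one, for some $B\equiv-u\pmod\nu$ with
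$$0\le B\le mu+2\nu\Big(1+\frac n{\nu L^6}\Big)\le\frac{5n}{L^6}.$$
Take these $B$ copies from $V_0$, and let $W$ be the rest of $V_0$. It remains to show that $W$ is product-one.

The sequence $Wg^{-1}$ is product-one, and $|W|=n-u-B$ is divisible by $\nu$. Hence $\pi(W)\subseteq K'$. Moreover, $W$ is obtained from $S_K$ by deleting some copies of $g$ and at most $d$ other terms, and it retains more than $r$ copies of $g$. So $W$ is $(r-d)$-robust in $K$. Since $r-d\ge8L^2r_0$, repeated use of Lemma~\ref{lem:robust} gives $8L^2$ disjoint subsequences of $W$ that span $K$. By Lemma~\ref{lem:connector}, $\pi(W)=K'$. Thus $W$ is product-one, and so is $V$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that $\egz(G)=|G|+\dav(G)$ for every large group without a cyclic subgroup of polylogarithmic index. By Lemma~\ref{lem:robust}, these groups satisfy $\egz(G)=(1+o(1))|G|$, so they also satisfy the bound $3|G|/2$ conjectured by Gao and Li. We have not tried to optimise the exponent $140$.

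By Lucchini's theorem, each large group not covered by Theorem~\ref{thm:main} has a cyclic normal subgroup of index at most $(\log n)^{280}$. Our argument fails for these groups for two reasons. A spanning subsequence may need a constant fraction of all the terms, and the $\dav(G)$ omitted terms may destroy robustness. The following case seems to be the natural one to study next.

\begin{problem}
Fix $k$. Does Conjecture~\ref{conj} hold for all sufficiently large groups with a cyclic normal subgroup of index $k$?
\end{problem}

Our connectors rely on the freedom to reorder terms, so the proof says nothing about products taken in a prescribed order, a variant raised by Olson~\cite{Ols76}.

\begin{problem}
Let $G$ be as in Theorem~\ref{thm:main}. Does some length $(1+o(1))n$ suffice to guarantee that a list of elements of $G$ has $n$ terms whose product, in the order of the list, is $1$?
\end{problem}

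\end{document}
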